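\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ab}{\mathbf A}
\newcommand{\disk}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\Oe}{\Omega^{\ext}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\en}{\mathcal E}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfd}{\mathsf d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Magnetic Laplacian outside a general obstacle]
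{On the magnetic Laplacian outside a general obstacle:\\
weak fields and optimality of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{magnetic Laplacian, exterior domain, logarithmic capacity,
isoperimetric inequality}
\subjclass{35P15; 35Q40, 49Q10}

\begin{document}

\begin{abstract}
We consider the Neumann Laplacian with a uniform magnetic field outside a
bounded simply connected planar obstacle. We find the weak field asymptotics of
every eigenvalue below the first Landau level. The shape enters through the
logarithmic capacity. This extends and sharpens a theorem of Kachmar,
Lotoreichik and Sundqvist for the disk. We then address their question on the
optimality of the disk. At fixed area, the disk is a strict local maximizer of
the lowest eigenvalue for every field strength, and it is the unique global
maximizer when the flux through the obstacle is at most $1/4$. At fixed
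perimeter and for moderate fields, it is not even a local maximizer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Fournais and Helffer~\cite{FH} asked whether the disk maximizes the lowest
magnetic Neumann eigenvalue among simply connected planar domains of given
area. For weak fields this was proved in~\cite{CLPS}.

Kachmar, Lotoreichik and Sundqvist~\cite{KLS} took up the corresponding problem
for exterior domains. Their main theorem says that, outside a disk of radius
$R$ and in a field of strength $b\to0^+$, the $k$-th eigenvalue is
\begin{equation}\label{eq:KLS}
 b-\frac{R^{2k}}{2^{k-1}(k-1)!}\,b^{k+1}+\cO(b^{k+3/2}).
\end{equation}
For star-shaped obstacles they gave an asymptotic upper bound on the first
eigenvalue. They also showed that the disk is a local maximizer when
$bR^2<4-2\sqrt3$ and a suitable moment $\int|x|^{-p}\dd x$ of the exterior
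domain is fixed. They left open whether the disk is optimal, even locally, at
fixed area or fixed perimeter. The later weak field results that we know of
still concern the disk: an additional Aharonov--Bohm flux is treated
in~\cite{HKN}, and the Steklov problem in~\cite{HN}.

In Theorem~\ref{thm:asym} we extend~\eqref{eq:KLS} to obstacles of any shape.
Theorems~\ref{thm:global} and~\ref{thm:local} deal with the area constraint,
and Proposition~\ref{prop:per} with the perimeter constraint.

\subsection{The magnetic Laplacian in an exterior domain}

By an \emph{obstacle} we mean a bounded simply connected Lipschitz domain
$\Omega\subset\R^2\simeq\C$. We put $\Oe=\R^2\setminus\overline\Omega$ and
$\disk_R=\{|x|<R\}$. Let $b>0$ and $\Ab(x)=\frac12(-x_2,x_1)$. Our operator is
defined in $L^2(\Oe)$ by the form
\[
 u\mapsto\int_{\Oe}|(-\ii\nabla-b\Ab)u|^2\dd x
\]
on its maximal domain $H^1_\Ab(\Oe)$. Its essential spectrum starts at $b$, and
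there are infinitely many eigenvalues
$\lambda_1(b,\Oe)\le\lambda_2(b,\Oe)\le\dots<b$; see~\cite{GKS} for smooth
obstacles. In general, we understand $\lambda_k$ as the $k$-th min-max value.
These numbers do not change under rigid motions of $\Omega$, and
$\lambda_k(b,t\Oe)=t^{-2}\lambda_k(t^2b,\Oe)$.

Let
\begin{equation}\label{eq:psi}
 \psi(w)=cw+a_0+\sum_{n\ge1}a_nw^{-n},\qquad c>0,
\end{equation}
map $\{|w|>1\}$ conformally onto $\Oe$. The number $c=\capa(\Omega)$ is the
logarithmic capacity. It is classical~\cite{PS} that
\begin{equation}\label{eq:capiso}
 \sqrt{|\Omega|/\pi}<\capa(\Omega)<|\partial\Omega|/2\pi
 \qquad\text{unless $\Omega$ is a disk.}
\end{equation}

\subsection{Exterior of a general obstacle}

\begin{theorem}\label{thm:asym}
Let $\Omega$ be an obstacle and $c=\capa(\Omega)$. As $b\to0^+$,
\[
 \lambda_1(b,\Oe)=b-c^2b^2-\tfrac12c^4b^3|\log b|+\cO(b^3),
\]
and, for every $k\ge2$,
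\[
 \lambda_k(b,\Oe)=b-\frac{c^{2k}}{2^{k-1}(k-1)!}\,b^{k+1}+\cO(b^{k+2}).
\]
\end{theorem}

Together with~\eqref{eq:capiso}, this gives the following comparison.

\begin{corollary}
Suppose that $\Omega$ is not a disk, and write $|\Omega|=\pi R^2$ and
$|\partial\Omega|=2\pi L$. For each $k\ge1$ and all sufficiently small $b$,
\[
 \lambda_k(b,\disk_L^\ext)<\lambda_k(b,\Oe)<\lambda_k(b,\disk_R^\ext).
\]
\end{corollary}

\begin{remark}
\begin{enumerate}[label=(\roman*),wide]
\item It was expected in~\cite{KLS} that the remainder in~\eqref{eq:KLS} is
really $\cO(b^{k+2})$. By Theorem~\ref{thm:asym} this is true for $k\ge2$ and
false for $k=1$.
\item Capacity is known to govern a different limit, in which $b$ is fixed and
$k\to\infty$; see~\cite{PR,GKS}.
\end{enumerate}
\end{remark}

\subsection{Area and perimeter constraints}

Our next result is global. Its range of fields does not depend on the shape,
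and it does not assume star-shapedness.

\begin{theorem}\label{thm:global}
Let $\Omega$ be an obstacle with $|\Omega|=\pi R^2$, and suppose that
$b|\Omega|\le\frac14$. Then
\begin{equation}\label{eq:iso}
 \lambda_1(b,\Oe)\le\lambda_1(b,\disk_R^\ext),
\end{equation}
with equality only if $\Omega$ is a disk.
\end{theorem}

Near the disk no restriction on the field is needed.

\begin{theorem}\label{thm:local}
For all $b>0$ and $R>0$ there are $r_\star\in(0,R)$ and $c_\star>0$ with the
following property. Let $\Omega=\{(r,\theta)\colon r<\rho(\theta)\}$, where
$\rho$ is Lipschitz and $|\rho-R|\le r_\star$, and suppose that
$|\Omega|=\pi R^2$. Then
\[
 \lambda_1(b,\Oe)\le\lambda_1(b,\disk_R^\ext)-c_\star|\Omega\triangle B|^2,
\]
where $B$ is the disk of radius $R$ centred at the barycentre of $\Omega$. If
$bR^2\le4-2\sqrt3$, it suffices to assume that $|\Omega|\ge\pi R^2$.
\end{theorem}

\begin{proposition}\label{prop:per}
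Let $bR^2\le4-2\sqrt3$. For every $r_\star>0$ there is a smooth
$\Omega=\{r<\rho(\theta)\}$ with $|\rho-R|\le r_\star$ and
$|\partial\Omega|=2\pi R$ such that
$\lambda_1(b,\Oe)>\lambda_1(b,\disk_R^\ext)$.
\end{proposition}

\begin{remark}
\begin{enumerate}[label=(\roman*),wide]
\item If $|x|^{-p}$ has the same integral over $\Oe$ and $\disk_R^\ext$, then
$|\Omega|\ge\pi R^2$ by rearrangement. Thus Theorem~\ref{thm:local} contains the
local optimality theorem of~\cite{KLS}, and extends it to all $p>2$.
\item We expect~\eqref{eq:iso} to hold for all obstacles and all $b$, which
would be the exterior version of the Fournais--Helffer conjecture. We have not
proved this. The case that remains open is that of obstacles far from a disk
with $b|\Omega|>\frac14$. The constant $\frac14$ is not optimized.
\end{enumerate}
\end{remark}

Theorem~\ref{thm:asym} is proved in Section~\ref{sec:weak}, and
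Theorem~\ref{thm:global} in Section~\ref{sec:global}. Section~\ref{sec:local}
contains the proofs of Theorem~\ref{thm:local} and Proposition~\ref{prop:per}.
Some explicit estimates for the disk are postponed to Appendix~\ref{sec:app}.

\section{The weak field limit in the exterior of an obstacle}\label{sec:weak}

Given $\lambda\in(0,b)$, we write throughout
\[
 \beta=\frac b2,\qquad \varepsilon=b-\lambda,\qquad
 \nu=\frac\varepsilon b,\qquad a=\frac\nu2,
\]
and
\[
 \en[u]=|(-\ii\nabla-b\Ab)u|^2-\lambda|u|^2,\qquad
 Q_\Omega[u]=\int_{\Oe}\en[u]\dd x.
\]

\subsection{Fibre equations outside the unit disk}

For $j\in\Z$ we have $Q_{\disk_1}[f(r)\ee^{\ii j\theta}]=2\pi\mathsf q_j[f]$,
where
\[
 \mathsf q_j[f]=\int_1^\infty
 \Bigl(|f'|^2+\bigl((j/r-\beta r)^2-\lambda\bigr)|f|^2\Bigr)r\dd r.
\]
The Euler--Lagrange equation reduces to Kummer's equation. By
\cite[(13.4.4)]{DLMF}, its decaying solution is
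\begin{equation}\label{eq:fj}
 f_j(r)=r^j\ee^{-\beta r^2/2}
 \int_0^\infty\ee^{-\beta r^2t}\,t^{a-1}(1+t)^{j-a}\dd t,\qquad r>0.
\end{equation}
We introduce
\[
 N_j=-f_j'(1)/f_j(1),\qquad M_j=N_j+j-\beta.
\]
The Dirichlet realization is bounded below by $b>\lambda$. Hence $N_j$ is the
minimum of $\mathsf q_j[f]$ subject to $f(1)=1$.

\begin{lemma}\label{lem:M}
The sequence $(M_j)_{j\in\Z}$ is positive and strictly increasing. Moreover,
\begin{gather}
 M_{j+1}(M_j+b)=2(j+1)M_j+\varepsilon,\label{eq:rec}\\
 M_j\le\nu\int_0^\infty(1+x/\beta)^j\ee^{-x}\dd x.\label{eq:Mub}
\end{gather}
If $N_j(y)$ denotes $N_j$ with $\beta$ replaced by $y$ and $\nu$ kept fixed,
then
\begin{equation}\label{eq:ric}
 2yN_j'(y)=N_j(y)^2+2(1-\nu)y-(j-y)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the average on $\R_+$ with weight
$\ee^{-\beta t}t^{a-1}(1+t)^{j-a}$. Then
\[
 M_j=b\langle t\rangle,\qquad
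 M_{j+1}=b\,\frac{\langle t(1+t)\rangle}{\langle1+t\rangle}.
\]
Monotonicity follows from $\langle t^2\rangle>\langle t\rangle^2$. Integrating
the derivative of $\ee^{-\beta t}t^a(1+t)^{j+1-a}$ gives
$\beta\langle t(1+t)\rangle=a+(j+1)\langle t\rangle$, which is~\eqref{eq:rec}.
For~\eqref{eq:Mub}, test $\mathsf q_j$ with $r^j\ee^{-\beta(r^2-1)/2}$. Finally,
$N_j(\beta r^2)=-rf_j'(r)/f_j(r)$, so~\eqref{eq:ric} is the Riccati form of the
equation for $f_j$.
\end{proof}

The recurrence~\eqref{eq:rec} is a contiguous relation for Kummer's function.
When $N_j=N_{j+1}=0$ it reduces to Saint-James' crossing formula~\cite{SJ}, in
the exterior form given in~\cite{KLS}. For the interior of the disk, a similar
use of Euler integrals is made by L\'ena and Sundqvist~\cite{LS}.

\subsection{An effective form}

By scaling, we may assume that $\overline\Omega\subset\disk_1$. Put
$D=\disk_1\setminus\overline\Omega$. For $u\in H^1(D)$, let $u_j$ be the Fourier
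coefficients of its trace on the unit circle. Minimizing $Q_\Omega$ over all
extensions of $u$ to $\Oe$ gives
\begin{equation}\label{eq:reduced}
 \sfa[u]=\int_D\en[u]\dd x+2\pi\sum_{j\in\Z}N_j|u_j|^2.
\end{equation}
Consequently, the number of eigenvalues below $\lambda$ is the negative index of
$\sfa$.

We equip $V=\{v\in H^1(D)\colon v_0=0\}$ with the equivalent squared norm
\[
 \sfd[v]=\int_D|\nabla v|^2\dd x+2\pi\sum_j|j||v_j|^2.
\]
Fix $k\ge1$. For $t,x>0$ we consider on $V$ the form
\[
 \sfa_{t,x}[v]=t\,\sfd[v]-4\pi\sum_{j=1}^{k-1}j|v_j|^2
 -\frac{4\pi k}{1+x}|v_k|^2.
\]
Given a polynomial $p(z)=\sum_{j=1}^kp_jz^j$, we expand
$p(\psi(w))=\sum_{n\le k}\hat p_nw^n$. The map
$(p_1,\dots,p_k)\mapsto(\hat p_1,\dots,\hat p_k)$ is triangular and invertible,
and $\hat p_k=c^kp_k$.

\begin{lemma}\label{lem:index}
The negative index of $\sfa_{t,x}$ equals the positive index of the form
\[
 G_{t,x}[p]=\sum_{n=1}^{k-1}n|\hat p_n|^2+k(c^{2k}-tx)|p_k|^2
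 +(1-t)\sum_{j=1}^kj|p_j|^2
\]
on $\C^k$.
\end{lemma}

\begin{proof}
Give $\C^k$ the squared norm $4\pi\sum j|p_j|^2$. Define $L\colon V\to\C^k$ by
$Lv=(v_1,\dots,v_k)$, and let $\Lambda=\operatorname{diag}(1,\dots,1,1+x)$. The
form $\sfa_{t,x}$ is represented by $t-L^*\Lambda^{-1}L$. Its negative index is
therefore the positive index of $LL^*-t\Lambda$.

To compute $L^*p$, define $U$ by
\[
 U(\psi(w))=\sum_{n=1}^k\hat p_n(w^n+\bar w^{-n})+\text{const},
\]
with the constant chosen so that $U\in V$. By conformal invariance, $U$ is
harmonic and satisfies the Neumann condition on $\partial\Omega$ in the weak
sense. Moreover, $U=p+h_1+\overline{h_2}$, where $h_1$ and $h_2$ are bounded and
holomorphic in $\Oe$, and $h_2\circ\psi=\sum_{n=1}^k\overline{\hat p_n}w^{-n}$.
Green's formula gives $\sfd[v,U]=4\pi\sum_{j=1}^kjv_j\overline{p_j}$, that is,
$U=L^*p$. Hence
\[
 \frac{\langle LL^*p,p\rangle}{4\pi}
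 =\sum_{j=1}^kj|p_j|^2+\overline{\frac1{2\pi\ii}\oint_{|z|=1}h_2\dd p}
 =\sum_{j=1}^kj|p_j|^2+\sum_{n=1}^kn|\hat p_n|^2,
\]
where we evaluated the contour integral in the variable $w$.
\end{proof}

For $k=1$, this computation amounts to the classical relation between virtual
mass and outer radius; see~\cite{PS}.

\subsection{Proof of Theorem~\ref{thm:asym}}

Let
\[
 \varepsilon=\frac{\tau\,b^{k+1}}{2^{k-1}(k-1)!},\qquad
 \tfrac12c^{2k}\le\tau\le2c^{2k}.
\]
All estimates below are for $b\to0^+$ and are uniform in $\tau$.

\textbf{Step 1 (The coefficients).} Since $a=\cO(b)$,
\[
 M_{-1}=b\,\frac{\int_0^\infty\ee^{-\beta t}t^a(1+t)^{-1-a}\dd t}
 {\int_0^\infty\ee^{-\beta t}t^{a-1}(1+t)^{-1-a}\dd t}
 =b\,\frac{|\log b|+\cO(1)}{a^{-1}+\cO(1)}
 =\frac\varepsilon2\bigl(|\log b|+\cO(1)\bigr).
\]
Put
\begin{equation}\label{eq:x}
 x=\frac\tau{1+M_{-1}/b}=
 \begin{cases}
  \tau-\frac12\tau^2b|\log b|+\cO(b),&k=1,\\
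  \tau+\cO(b),&k\ge2.
 \end{cases}
\end{equation}
By~\eqref{eq:rec}, $M_0=2x\beta^k/(k-1)!$, and
$M_j=(j/\beta)M_{j-1}(1+\cO(b))$ for $1\le j<k$. Thus $M_{k-1}=bx(1+\cO(b))$. By
monotonicity, $M_j=\cO(b)$ for all $j<k$. Continuing with~\eqref{eq:rec}, we find
\[
 M_k=\frac{2kx}{1+x}+\cO(b),\qquad
 M_j=2j\bigl(1+\cO(b)\bigr)\quad\text{uniformly in }j>k.
\]
Inserting this in~\eqref{eq:reduced} yields
$\sfa[v]=\sfa_{1,x}[v]+\cO(b)\sfd[v]$ for $v\in V$.

\textbf{Step 2 (The constant function).} As $N_0=\beta+M_0>\beta$,
\[
 \sfa[1]\ge-b|D|+2\pi\beta=b|\Omega|.
\]
Also, $|\sfa[v,1]|^2=\cO(b^2)\sfd[v]$ for $v\in V$. Completing the square, we see
that $\sfa$ has the same negative index as the form
$\sfa[v]-|\sfa[v,1]|^2/\sfa[1]$ on $V$. For some $C>0$, this form lies between
$\sfa_{1-Cb,x}$ and $\sfa_{1+Cb,x}$.

\textbf{Step 3 (Counting).} Use $(\hat p_1,\dots,\hat p_{k-1},p_k)$ as
coordinates on $\C^k$, and let $C'$ be large. If $x\le c^{2k}-C'b$, then
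$G_{1+Cb,x}$ is positive definite, and Lemma~\ref{lem:index} gives
$\lambda_k(b,\Oe)<b-\varepsilon$. If $x\ge c^{2k}+C'b$, then $G_{1-Cb,x}$ is not
positive definite, and $\lambda_k(b,\Oe)\ge b-\varepsilon$. The theorem now
follows from~\eqref{eq:x}.\qed

\section{Global optimality of the disk's exterior}\label{sec:global}

Let $\Omega$ be as in Theorem~\ref{thm:global} and not a disk, and set
$\lambda=\lambda_1(b,\disk_R^\ext)$. We must find $u$ with $Q_\Omega[u]<0$. We
use the fact, proved in~\cite[Section~2]{KLS}, that the ground state in
$\disk_R^\ext$ has angular momentum one when $bR^2<5-\sqrt{17}$.

\subsection{Reduction to bounded capacity}

Conformal transplantation is inefficient for a long obstacle, so we adapt the
trial function to a part of it. If $\capa(\Omega)\le\sqrt3R$, let
$\Omega'=\Omega$. Otherwise, let $\Omega'\subset\Omega$ be an obstacle of
capacity $\sqrt3R$. One exists, since the capacity of the image of $\disk_s$
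under a Riemann map of $\Omega$ varies continuously from $0$ to $\capa(\Omega)$.

After scaling and translating, the map~\eqref{eq:psi} for $\Omega'$ is
$\psi=w+g$, with $g=\sum_{n\ge1}a_nw^{-n}$. We put
\[
 \Phi=\beta R^2=\frac{b|\Omega|}{2\pi}<\frac1{25},\qquad
 \kappa=R^{-2}\in(1,3],\qquad S(r)=\sum_{n\ge1}n|a_n|^2r^{-2n}.
\]
Then $\beta=\kappa\Phi$. By the area theorem, $\delta:=S(1)=1-|\Omega'|/\pi<1$.
Also, $S(r)\le\delta r^{-2}$.

\begin{lemma}\label{lem:radial}
The function $f=f_1/f_1(1)$ satisfies
$f(r)^2\le r^2\ee^{-\beta(r^2-1)}\le0.42/\beta$ for $r\ge1$. Moreover,
\[
 \nu<4\Phi,\qquad N_1\le-\frac{\kappa-1}{\kappa+1}+2(\kappa-1)\Phi.
\]
\end{lemma}

\begin{proof}
The integral in~\eqref{eq:fj} decreases with $r$, and $\ee^{\beta-1}<0.42$. This
gives the first claim.

To bound $\nu$, which is scale invariant, rescale $\disk_R$ to the unit disk for
the moment. Then $b=2\Phi$ and $M_1=1-\Phi$. By~\eqref{eq:rec},
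$M_0=(bM_1-\varepsilon)/(2-M_1)<b$ and $\varepsilon=M_0(M_{-1}+b)<2b^2$. Hence
$\nu<4\Phi$.

By~\eqref{eq:ric}, the function $n(y)=-N_1(y)$ satisfies $2yn'\ge1-4y-n^2$, and
$n(\Phi)=0$. Let $T=(y-\Phi)/(y+\Phi)$ and $\hat n=T-2(y-\Phi)$. On
$[\Phi,\beta]$ we have $0\le\hat n\le T$, so that
\[
 2y\hat n'=1-4y-T^2\le1-4y-\hat n^2.
\]
By comparison, $n(\beta)\ge\hat n(\beta)$, which is the last claim.
\end{proof}

\subsection{Choice of gauge}

The potential $b\Ab$ corresponds to the one-form $\beta\im(\bar z\dd z)$. With
$w=r\ee^{\ii\theta}$, its pull-back by $\psi$ is
\[
 \beta\bigl(r^2\dd\theta+\im(\bar w\dd g+\bar g\dd w)+\im(\bar g\dd g)\bigr).
\]

\begin{lemma}\label{lem:gauge}
Up to an exact form, this pull-back equals
$\beta(r^2\dd\theta+\omega_1+\omega_2)$, where
\[
 \frac1{2\pi}\int_0^{2\pi}|\omega_1|^2\dd\theta\le2S(r),\qquad
 \frac1{2\pi}\int_{|w|>1}|\omega_2|^2\le\frac{\delta^2}4,
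\]
and $\oint_{|w|=r}(\omega_1+\omega_2)=-2\pi S(r)$.
\end{lemma}

\begin{proof}
The circulation is not affected by exact forms, and is read off from the Laurent
series. Let $\tilde g=g-a_1/w$. Subtracting $\dd\im(\bar w\tilde g)$ from the
term linear in $g$, we obtain
\[
 \omega_1=\im\Bigl[\Bigl(-\frac{a_1\bar w}{w^2}+\frac{\bar a_1}{\bar w}
 +2\overline{\tilde g}\Bigr)\dd w\Bigr].
\]
Its mean square on $|w|=r$ is
$2|a_1|^2r^{-2}+4\sum_{n\ge2}|a_n|^2r^{-2n}\le2S(r)$.

The quadratic term is $\frac12{*}\dd|g|^2$, where $*$ is the Hodge star. Let $H$
be the bounded harmonic function with the same boundary values as $|g|^2$. Then
${*}\dd H$ is exact, so we may take $\omega_2=-\frac12{*}\dd U$ with
$U=H-|g|^2$.

We estimate $U$ as in the proof of Saint-Venant's inequality~\cite{PS}. After the
inversion $w\mapsto1/w$, we have $-\Delta U=4|g'|^2$ in the unit disk and $U=0$
on its boundary. Let $\ell(t)=\int_{U>t}|g'|^2$, so that $\ell(0)=\pi\delta$.
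The components of $\{U>t\}$ are simply connected, because $U$ is superharmonic.
The Cauchy--Schwarz inequality and Carleman's isoperimetric inequality~\cite{Ca}
give, for almost every $t\in(0,\max U)$,
\[
 -4\ell\ell'=\oint_{U=t}|\nabla U|\oint_{U=t}\frac{|g'|^2}{|\nabla U|}
 \ge\Bigl(\oint_{U=t}|g'|\Bigr)^2\ge4\pi\ell.
\]
Thus $\ell(t)\le\pi(\delta-t)_+$, and
$\int|\nabla U|^2=4\int_0^\infty\ell\dd t\le2\pi\delta^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

Define $u$ outside $\Omega'$ by $u\circ\psi=f(r)\ee^{\ii\theta+\ii\phi}$, where
$\dd\phi$ is the exact form removed in Lemma~\ref{lem:gauge}. The magnetic
Dirichlet integral is conformally invariant, and the mean of $|\psi'|^2$ on
$|w|=r$ is $1+\sum n^2|a_n|^2r^{-2n-2}$. Therefore
\begin{align*}
 \frac{Q_{\Omega'}[u]}{2\pi}=N_1
 &+\int_1^\infty f^2\Bigl(2\beta(1-\beta r^2)S
   -\lambda\sum_{n\ge1}n^2|a_n|^2r^{-2n}\Bigr)\frac{\dd r}r\\
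 &+\frac{\beta^2}{2\pi}\int_{|w|>1}f^2|\omega_1+\omega_2|^2.
\end{align*}
The large bracket is at most $(\varepsilon-2\beta^2r^2)S$. We use the two lemmas,
the bound $|\omega_1+\omega_2|^2\le\frac43|\omega_1|^2+4|\omega_2|^2$, and the
inequality $2\int_1^\infty\ee^{-\beta(r^2-1)}r^{-1}\dd r\le\log(1+1/\beta)$ from
\cite[(6.8.1)]{DLMF}. This gives
\begin{align*}
 \frac{Q_{\Omega'}[u]}{2\pi}-N_1
 &\le\varepsilon\int_1^\infty f^2S\,\frac{\dd r}r
   +\frac23\beta^2\int_1^\infty f^2S\,r\dd r+0.42\,\beta\delta^2\\
 &\le\beta\delta\Bigl(\nu\log(1+1/\beta)+\frac13+0.42\Bigr)
  \le1.3\,\beta\delta,
\end{align*}
since $\nu\log(1+1/\beta)\le4\Phi\log(1+1/\Phi)<0.53$.

If $\Omega'=\Omega$, then $\beta\delta=(\kappa-1)\Phi$, and hence
\[
 \frac{Q_\Omega[u]}{2\pi}\le-(\kappa-1)\Bigl(\frac14-3.3\,\Phi\Bigr)<0.
\]
Otherwise $\kappa=3$, and we restrict $u$ to $\Oe$. On $\Omega\setminus\Omega'$,
which has area at most $\pi/3$, we have $\en[u]\ge-b\sup f^2\ge-0.84$. Thus
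\[
 \frac{Q_\Omega[u]}{2\pi}\le-\frac12+4\Phi+3.9\,\Phi+0.14<0.
\]
In both cases the min-max principle gives the strict form
of~\eqref{eq:iso}.\qed

\section{Local optimality of the disk's exterior}\label{sec:local}

By scaling we take $R=1$. Let $b>0$ be arbitrary and
$\lambda=\lambda_1(b,\disk_1^\ext)<b$. Then $N_j\ge0$ for all $j$, and $N_m=0$
for some $m$, which we fix. We put
\[
 P=m-\beta,\qquad q=m+\beta,\qquad d=P^2-\lambda,\qquad\gamma=P/q.
\]
Since $P=M_m>0$, we have $m\ge1$ and $q>1$. In terms of $N_j$, the
recurrence~\eqref{eq:rec} reads
\begin{equation}\label{eq:recN}
 N_{j+1}(N_j+j+\beta)=(j+1+\beta)N_j+(j-\beta)(j+1-\beta)-\lambda.
\end{equation}
Taking $j=m$ and $j=m-1$, we get
\begin{equation}\label{eq:d}
 qN_{m\pm1}=P\pm d,\qquad\text{and hence}\qquad|d|\le P.
\end{equation}
Note also that
\begin{equation}\label{eq:dpos}
 d>(1-\beta)^2-b\ge0\qquad\text{if }b\le4-2\sqrt3.
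\end{equation}

\subsection{The sign of the second variation}

A boundary deformation of frequency $k$ couples the angular momentum $m$ to
$m\pm k$. The next proposition says that for $k\ge2$ this coupling always lowers
the energy.

\begin{proposition}\label{prop:second}
For every $k\ge2$ there are $\xi_+,\xi_-\in\R$ such that
\begin{equation}\label{eq:second}
 \sum_\pm\bigl(Pq-2(d\pm kP)\xi_\pm+N_{m\pm k}\,\xi_\pm^2\bigr)<0.
\end{equation}
\end{proposition}

\begin{proof}
For $k\ge1$ set $\sigma_k=N_{m+k}/k\ge0$ and $\tau_k=N_{m-k}/k\ge0$, and define
$X_k$ and $Y_k$ by
\[
 q\sigma_k=kP+d+X_k,\qquad q\tau_k=kP-d-Y_k.
\]
By~\eqref{eq:d}, $X_1=Y_1=0$. The recurrence~\eqref{eq:recN} becomes
\begin{align}
 (k+1)X_{k+1}-kX_k&=k(k+1)(1+\sigma_k)(1-\sigma_{k+1}),\label{eq:X}\\
 (k+1)Y_{k+1}-kY_k&=k(k+1)(1+\tau_k)(1-\tau_{k+1}).\label{eq:Y}
\end{align}
We write $\Delta Y_k=Y_{k+1}-Y_k$, and similarly for other sequences. The main
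point is to show that
\begin{equation}\label{eq:claim}
 X_k\le\hat X_k:=Y_k+\frac{Z_k}k,\qquad\text{where } Z_k=\frac{2Y_k^2}P.
\end{equation}

\textbf{Step 1 (Growth of $Y_k$).} Let $v_k=k(1-\tau_k)=P-M_{m-k}$. By
Lemma~\ref{lem:M},
\[
 0<v_1<v_2<\dots<P.
\]
In particular $\tau_k<1$. Also $P>v_1\ge1-2P$, so that $P>\frac13$.
From~\eqref{eq:Y},
\begin{equation}\label{eq:Ysum}
 kY_k=\sum_{i<k}i(1+\tau_i)v_{i+1},\qquad
 (k+1)\Delta Y_k=k(1+\tau_k)v_{k+1}-Y_k.
\end{equation}
The first identity gives $0\le Y_k\le(k-1)v_{k+1}$. The second then gives
$(k+1)\Delta Y_k\ge v_{k+1}$. Consequently,
\begin{equation}\label{eq:growth}
 \Delta Y_k>0,\qquad\Delta Y_k\ge Y_k/k^2,\qquad\Delta Z_k\ge2Z_k/k^2.
\end{equation}

\textbf{Step 2 (Comparison).} For $j\ge0$, relation~\eqref{eq:recN} expresses
$N_{j+1}$ as an increasing function of $N_j\ge0$. Define $\hat\sigma_k$ by
$q\hat\sigma_k=kP+d+\hat X_k$. Then~\eqref{eq:claim} follows by induction,
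provided that
\[
 (k+1)\hat X_{k+1}-k\hat X_k\ge k(k+1)(1+\hat\sigma_k)(1-\hat\sigma_{k+1})
 \qquad(k\ge1).
\]
We subtract~\eqref{eq:Y} and multiply by $q/(k(k+1))$. The condition becomes
\[
 \frac{q\Delta Z_k}{k(k+1)}+q(\Delta\hat\sigma_k-\Delta\tau_k)
 +q(\hat\sigma_k\hat\sigma_{k+1}-\tau_k\tau_{k+1})\ge0.
\]
The second term equals $2\Delta Y_k+(k\Delta Z_k-Z_k)/(k(k+1))$. Since
$(k+1)P+d\ge kP$, the third is at least
\[
 2\gamma\bigl((k+1)(Y_k+d)+k(Y_{k+1}+d)\bigr)+\gamma Z_k.
\]
It is therefore enough to prove that
\begin{multline}\label{eq:star}
 \frac{(q+k)\Delta Z_k-Z_k}{k(k+1)}+\gamma Z_k+2\Delta Y_k\\
 +2\gamma\bigl((k+1)(Y_k+d)+k(Y_{k+1}+d)\bigr)\ge0.
\end{multline}

\textbf{Step 3 (Proof of~\eqref{eq:star}).} Suppose first that $Y_k+d\ge0$. Then
the last two terms are non-negative. By~\eqref{eq:growth}, the sum of the first
two is at least
\[
 \frac{Z_k}{k(k+1)}\Bigl(\frac{2q}{k^2}+\gamma k^2-1\Bigr)
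 \ge\frac{Z_k}{k(k+1)}\bigl(2\sqrt{2P}-1\bigr)\ge0.
\]

Suppose next that $Y_k+d<0$. Then $d<0$ and $Y_k<P$. For $i<k$ we have
$q\Delta\tau_i=P-\Delta Y_i>0$, so $\tau_1\le\dots\le\tau_k$. For $i\le k$,
\eqref{eq:Ysum} now gives
\[
 Y_i\le\tfrac12(i-1)(1+\tau_i)v_{i+1},\qquad
 \Delta Y_i\ge\tfrac12(1+\tau_i)v_{i+1}\ge\eta,
\]
where
\begin{equation}\label{eq:eta}
 \eta=Y_2=\tfrac12(1+\tau_1)v_2.
\end{equation}
It follows that $k\Delta Z_k\ge Z_k$, $Y_k\ge(k-1)\eta$ and $Y_{k+1}\ge k\eta$.
Let $s=(1+\tau_k)(1-\tau_{k+1})$. Then $\Delta Y_k\ge\frac12(k+1)s\ge\eta$. Since
also $\tau_{k+1}\le(k+2)\gamma$, we have
\begin{equation}\label{eq:s}
 s\ge\max\Bigl\{\frac{2\eta}{k+1},\,1-(k+2)\gamma\Bigr\}.
\end{equation}
Writing $q\Delta Z_k=2\gamma^{-1}(Y_k+Y_{k+1})\Delta Y_k$, we bound the left-hand
side of~\eqref{eq:star} from below by
\[
 \eta\Bigl(\frac{(2k-1)s}{\gamma k}+2+2\gamma(2k^2-1)\Bigr)-2\gamma|d|(2k+1).
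\]
This is non-negative by Proposition~\ref{prop:app}. We have
proved~\eqref{eq:claim}.

\textbf{Step 4 (Conclusion).} Let $k\ge2$ and $\alpha=Y_k/(kP)$. Since
$0<Y_k\le kP-d$, we have $0<\alpha\le\frac32$. Choose
$\xi_\pm=\pm q(1\mp\alpha)/k$. The left-hand side of~\eqref{eq:second} is then
\[
 \frac qk\bigl(2kP\alpha^2+X_k(1-\alpha)^2-Y_k(1+\alpha)^2\bigr).
\]
By~\eqref{eq:claim}, $X_k\le kP(\alpha+2\alpha^2)$. The expression is therefore
at most $2Pq\,\alpha^3(\alpha-2)<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

As in Fuglede's work on nearly spherical sets~\cite{Fu}, we expand the
deformation in a Fourier series, and use the area and the barycentre to control
the lowest frequencies. Constants below depend only on $b$.

\textbf{Step 1 (Coordinates).} Translate the barycentre of $\Omega$ to the
origin. Then $\Omega$ is star-shaped about a point $z_0=\cO(r_\star)$. For
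$t>-\frac14$ put
\[
 \Theta(t,\theta)=z_0+(\ee^{\ii\theta}-z_0)
 \Bigl(1+\frac{2t}{1-\re(\bar z_0\ee^{\ii\theta})}\Bigr)^{1/2}.
\]
This map has Jacobian one, and $\Theta(0,\theta)=\ee^{\ii\theta}$. For bounded
$t$ it is $\cO(r_\star)$-close in $C^2$ to polar coordinates with $r^2=1+2t$. In
these coordinates $\Oe=\{t>\zeta(\theta)\}$, where
$\|\zeta\|_\infty=\cO(r_\star)$.

Let $\zeta_k$ be the Fourier coefficients of $\zeta$, and $\|\zeta\|$ its
$L^2$-norm. We have $2\pi\zeta_0=|\Omega|-\pi$ and
$|\Omega\triangle\disk_1|=\int|\zeta|\dd\theta$. The barycentre condition
$\int_0^{2\pi}\int_0^\zeta\Theta\dd t\dd\theta=0$ gives
\begin{equation}\label{eq:bary}
 \zeta_{\pm1}=\cO(\|\zeta\|^2).
\end{equation}

\textbf{Step 2 (Trial function).} For real $\chi\in C_c^\infty(-\frac14,\infty)$
let
\[
 I_k[\chi]=Pq-2(d+kP)\chi(0)+\mathsf q_{m+k}\bigl[\chi((r^2-1)/2)\bigr].
\]
Fix $\chi_*\in C_c^\infty(-\frac14,\frac14)$ with $\chi_*(0)=1$. For $|k|>K$ put
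$\chi_k(t)=(q/k)\chi_*(Kt)$. Then $I_k[\chi_k]=-Pq+\cO(1/K)$, and we fix $K$ so
that this is at most $-Pq/2$. For $2\le k\le K$, Proposition~\ref{prop:second}
and the variational characterization of $N_j$ provide functions $\chi_{\pm k}$
with $I_k[\chi_k]+I_{-k}[\chi_{-k}]<0$. Thus, for some $c_1>0$,
\begin{equation}\label{eq:Ik}
 I_k[\chi_k]+I_{-k}[\chi_{-k}]\le-2c_1\qquad\text{for all }k\ge2.
\end{equation}
Set $\chi_0=\chi_{\pm1}=0$. Our trial function is $u=u^0+\varphi$, where
\[
 u^0=\frac{f_m(|z|)}{f_m(1)}\,\ee^{\ii m\arg z},\qquad
 \varphi(\Theta(t,\theta))=\sum_k\zeta_k\chi_k(t)\ee^{\ii(m+k)\theta}.
\]
Because of the factor $1/k$ in $\chi_k$, there is a function $F(\theta)$ with
$\|F\|\le C\|\zeta\|$ such that
\begin{equation}\label{eq:dom}
 |\varphi|+|\nabla\varphi|+|\partial_t\nabla\varphi|\le F(\theta)
 \qquad\text{for all }t.
\end{equation}
This is why no derivative of $\rho$ has to be small.

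\textbf{Step 3 (Energy).} Since $u^0$ is a Neumann eigenfunction in
$\disk_1^\ext$ with eigenvalue $\lambda$,
\[
 Q_\Omega[u]=Q_{\disk_1}[\varphi]-\int_0^{2\pi}\!\!\int_0^{\zeta(\theta)}
 \bigl(\en[u^0]+2\re\en[\varphi,u^0]+\en[\varphi]\bigr)\dd t\dd\theta.
\]
Replacing $\Theta$ by polar coordinates changes $Q_{\disk_1}[\varphi]$ by
$\cO(r_\star\|\zeta\|^2)$. From $f_m'(1)=0$ and~\eqref{eq:dom} we obtain
\begin{align*}
 \en[u^0]&=d-2Pq\,t+\cO(r_\star|t|+t^2),\\
 \en[\varphi,u^0]&=\sum_k(d+kP)\chi_k(0)\zeta_k\ee^{\ii k\theta}+\cO(|t|F),\\
 \en[\varphi]&=\cO(F^2).
\end{align*}
After integration, all the errors are $\cO(r_\star\|\zeta\|^2)$. Hence
\[
 \frac{Q_\Omega[u]}{2\pi}=-d\,\zeta_0+\sum_{k\in\Z}I_k[\chi_k]\,|\zeta_k|^2
 +\cO(r_\star\|\zeta\|^2).
\]
By~\eqref{eq:bary} and~\eqref{eq:Ik}, there is $c_2>0$ such that, for small
$r_\star$,
\[
 Q_\Omega[u]\le-2\pi d\,\zeta_0+C\zeta_0^2-c_2\|\zeta\|^2.
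\]
If $|\Omega|=\pi$, then $\zeta_0=0$. If $|\Omega|\ge\pi$ and $b\le4-2\sqrt3$,
then $0\le\zeta_0=\cO(r_\star)$, and the sum of the first two terms is
non-positive by~\eqref{eq:dpos}. In either case $Q_\Omega[u]\le-c_2\|\zeta\|^2$.
Since $\|u\|_{L^2(\Oe)}\le C$, the min-max principle completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:per}}

By~\eqref{eq:dpos}, the density $\en[u^0]$ of a ground state is positive near the
boundary circle whenever the radius is at most $R$. Restricting $u^0$ to the
exterior of a slightly larger disk thus lowers its Rayleigh quotient. Hence the
continuous function $R'\mapsto\lambda_1(b,\disk_{R'}^\ext)$ is strictly
decreasing on $(0,R]$.

We now scale so that $R=\frac12$, and set $\lambda=\lambda_1(b,\disk_R^\ext)$.
Fix $R'<R$ close to $R$. Let $\Omega_n$ be given by
$\rho_n=R'+(t_n/n)\cos n\theta$, where $t_n\in(0,\pi R/2]$ is chosen so that
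$|\partial\Omega_n|=2\pi R$.

Suppose that $\lambda_1(b,\Omega_n^\ext)\le\lambda$ for infinitely many $n$. Then
the form~\eqref{eq:reduced} for $\Omega_n$ is non-positive at some $u_n$ of unit
$L^2$-norm. Only finitely many $N_j$ are negative, and the $\Omega_n$ are
uniformly Lipschitz. So the $u_n$ have extensions bounded in $H^1(\disk_1)$. A
subsequence converges weakly in $H^1$ and strongly in $L^2$. Its limit has unit
norm in $L^2(\disk_1\setminus\disk_{R'})$. By lower semicontinuity, the
form~\eqref{eq:reduced} for $\disk_{R'}$ is non-positive at this limit. Thus
$\lambda_1(b,\disk_{R'}^\ext)\le\lambda$, a contradiction.\qed

\appendix

\section{Explicit estimates in the exterior of the disk}\label{sec:app}

We keep the notation of Section~\ref{sec:local} and assume that $d<0$.
By~\eqref{eq:d}, this means that $P^2<\lambda\le P^2+P$. We put
$h=|d|/q\in(0,\gamma]$, so that $\tau_1=\gamma+h$.

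\subsection{A bound on the ground state energy}

\begin{lemma}\label{lem:34}
If $m\ge2$, then $\lambda<\frac34b$.
\end{lemma}

\begin{proof}
Suppose, on the contrary, that $\nu\le\frac14$.

Let first $m=2$, so that $P=2-b/2$. The inequalities $P^2<b$ and
$\frac34b\le P^2+P$ imply $\frac32<b<\frac73$. Three applications
of~\eqref{eq:rec} give
\[
 M_0<\frac14,\qquad M_1<\frac{2+b}{1+4b},\qquad
 P=M_2<\frac{8+\frac{17}4b+b^2}{2+2b+4b^2}.
\]
The last inequality says that $-2b^3+6b^2-\frac54b-4<0$. But this polynomial is
concave on $[\frac32,\frac73]$ and positive at both ends.

Let now $m\ge3$, and put $u=\lambda/P^2\in(1,1+1/P]$. Integrating~\eqref{eq:ric}
from $\beta$ to $m$, we get
\[
 N_m(m)\ge(1-\nu)P-\frac{P^3}{6\beta}=(1-\nu)P\Bigl(1-\frac1{3u}\Bigr).
\]
On the other hand, \eqref{eq:Mub} with $\beta$ replaced by $m$ gives
\[
 N_m(m)\le\nu\sqrt m\int_0^\infty
 \Bigl(1+\frac x{\sqrt m}\Bigr)^m\ee^{-\sqrt m\,x}\dd x
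 \le\frac{26}9\,\nu\sqrt{\frac m3}.
\]
Here we used that the integrand decreases with $m$, and evaluated the integral at
$m=3$. Hence $P^2(3-1/u)^2\le\frac{676}{243}m$.

Next, $3\le m=P+\beta\le P+\frac23\lambda$. This implies $P>\frac65$, so
$u<\frac{11}6$. It also implies $\sqrt\lambda\ge\frac32$, so
$m\le\frac23P^2(u+\sqrt u)$. Using $\sqrt u\le\frac25u+\frac58$, we arrive at
\[
 (3-1/u)^2\le2.6\,u+1.17.
\]
This fails at $u=1$ and at $u=\frac{11}6$. The left-hand side is concave, so it
fails in between as well.
\end{proof}

\subsection{The inequality used in the second variation}

\begin{proposition}\label{prop:app}
Let $k\ge1$, let $\eta$ be given by~\eqref{eq:eta}, and let $s$
satisfy~\eqref{eq:s}. Then, with $\varrho=2\gamma|d|/\eta$,
\begin{equation}\label{eq:Lk}
 L_k:=\frac{(2k-1)s}{\gamma k}+2+2\gamma(2k^2-1)\ge\varrho\,(2k+1).
\end{equation}
\end{proposition}

\begin{proof}
We first note that~\eqref{eq:Lk} holds if
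\begin{equation}\label{eq:easy}
 \gamma\ge0.32,\qquad\eta\ge\tfrac14,\qquad\varrho\le1.13.
\end{equation}
Indeed, in that case $L_1\ge\eta/\gamma+2+2\gamma\ge2+\sqrt2>3.39$, and
$L_k\ge2+0.64(2k^2-1)\ge1.13(2k+1)$ for $k\ge2$.

\textbf{Case 1 ($m=1$).} Here $M_1=P=1-\beta$. Eliminating $M_0$
from~\eqref{eq:rec} with $j=0$ and $j=-1$, we find
\begin{equation}\label{eq:nu}
 \nu=P\,\frac{2\beta+M_{-1}}{1+3\beta+M_{-1}}.
\end{equation}
Since $M_{-1}<M_0<\nu$, it follows that $\nu(4\beta+\nu)<2\beta(1-\beta)$. This
forces $\nu<0.3$. It also forces $\beta<\frac12$. Otherwise
$\lambda\le P^2+P\le\frac34b$, so $\nu\ge\frac14$ and
$\nu(4\beta+\nu)\ge\frac9{16}$.

Thus $P>\frac12$ and $\gamma>\frac13$. As
$\int_0^\infty(1+2x)^{-1}\ee^{-x}\dd x=0.461\ldots$, the bound~\eqref{eq:Mub}
gives $M_{-1}<\nu/2<0.15$. Then~\eqref{eq:nu} yields $\nu<\frac49P$, and so
$M_{-1}<\frac29P$. Consequently,
\[
 \eta=\tfrac12(1+\tau_1)(P-M_{-1})>\tfrac7{18}P(1+\tau_1)>\tfrac14.
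\]
Finally, $2\gamma|d|=2hP\le\tau_1P$ and
$\tau_1=\beta+M_0<\beta+\frac49P<\frac{13}{18}$. Hence
$\varrho<\frac{18}7\cdot\frac{13}{31}<1.13$, and~\eqref{eq:easy} holds.

\smallskip
From now on $m\ge2$. Lemma~\ref{lem:34} can be written as
\begin{equation}\label{eq:34}
 P\gamma+h<\tfrac34(1-\gamma).
\end{equation}
By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
 \gamma^2|d|=h\,P\gamma\le\tfrac9{64}(1-\gamma)^2.
\end{equation}

\textbf{Case 2 ($m\ge2$, $\gamma\ge0.32$).} From $P+q=2m\ge4$ we get
$P\gamma\ge4\gamma^2/(1+\gamma)$. By~\eqref{eq:34},
\[
 \tau_1<\frac34+\frac\gamma4-\frac{4\gamma^2}{1+\gamma}<0.52.
\]
Since $v_2>v_1=1-\tau_1$, we obtain $\eta>\frac12(1-\tau_1^2)>0.364$.
By~\eqref{eq:amgm}, $2\gamma|d|<0.407$. So~\eqref{eq:easy} holds again.

\textbf{Case 3 ($m\ge2$, $\gamma<0.32$).} We claim that
\begin{equation}\label{eq:case3}
 \eta\ge1-2\gamma,\qquad
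 \varrho\le\frac9{32}\Bigl(\frac1\gamma+3\gamma\Bigr),\qquad
 \varrho\le\frac32.
\end{equation}
We have $\eta=(1+\tau_1)(1-\tau_2)$ and $\tau_2=2\gamma+h-\eta/q$. Therefore
\[
 \eta\Bigl(\frac1{1+\tau_1}-\frac1q\Bigr)=1-2\gamma-h,
\]
and the bracket is positive because $q>2$. The first claim is thus equivalent to
\[
 (1-2\gamma)\Bigl(\frac{\tau_1}{1+\tau_1}+\frac1q\Bigr)\ge h.
\]
As $2h\le\tau_1\le2\gamma$, it suffices that $|d|(6\gamma-1)\le1-4\gamma^2$. This
is clear for $\gamma\le\frac16$. For $\frac16\le\gamma\le0.32$, we
use~\eqref{eq:amgm} and $6\gamma-1\le9\gamma^2$ to reduce it to
$337\gamma^2-162\gamma+17\le0$. This convex quadratic is negative at both ends of
the interval.

The second claim follows from the first, from~\eqref{eq:amgm}, and from
$(1-\gamma)^2\le(1-2\gamma)(1+3\gamma^2)$.

For the third claim, suppose first that $\gamma\ge\frac15$. Then
\eqref{eq:amgm} gives
\[
 2\gamma|d|\le\frac{9(1-\gamma)^2}{32\gamma}\le\frac32(1-2\gamma).
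\]
If $\gamma\le\frac15$, then~\eqref{eq:34} gives
\[
 2\gamma|d|\le\frac{2h}\gamma\Bigl(\frac34(1-\gamma)-h\Bigr)
 \le\frac32-\frac72\gamma\le\frac32(1-2\gamma),
\]
since the second expression increases with $h$ on $[0,\gamma]$. This
proves~\eqref{eq:case3}.

It remains to check~\eqref{eq:Lk}. By~\eqref{eq:s} and~\eqref{eq:case3},
\begin{equation}\label{eq:Llow}
 L_k\ge\frac{2(2k-1)}{k(k+1)}\Bigl(\frac1\gamma-2\Bigr)+2+2\gamma(2k^2-1).
\end{equation}
\begin{itemize}[leftmargin=*]
\item For $k=1$ we get
$L_1\ge\gamma^{-1}+2\gamma\ge\frac{27}{32}(\gamma^{-1}+3\gamma)\ge3\varrho$.
\item For $k=2$ we get $L_2\ge\gamma^{-1}+14\gamma$. This is at least
$\frac{15}2$ if $\gamma\le\frac14$, and at least
$\frac{45}{32}(\gamma^{-1}+3\gamma)$ if $\gamma\ge\frac14$. In both cases
$L_2\ge5\varrho$.
\item For $k=3$ and $k=4$, minimizing~\eqref{eq:Llow} over $\gamma>0$ gives
\[
 L_3\ge2\sqrt{85/3}+\tfrac13>\tfrac{21}2,\qquad
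 L_4\ge2\sqrt{43.4}+\tfrac35>\tfrac{27}2.
\]
\item For $k\ge5$ and $\gamma\ge0.1$, the right-hand side of~\eqref{eq:Llow}
increases with $\gamma$. Hence
\[
 L_k-\tfrac32(2k+1)\ge24/k+0.4k^2-3k+0.3.
\]
The last expression equals $0.1$ at $k=5$ and increases from there.
\item For $k\ge5$ and $\gamma\le0.1$, put $z=\gamma k$. By~\eqref{eq:s},
$s\ge0.8-z$, so
\[
 L_k-\tfrac32(2k+1)\ge(2k-1)\bigl(0.8/z+2z-2.5\bigr)+2z-1.2.
\]
The second factor of the product is at least $2\sqrt{1.6}-2.5>0$. Replacing
$2k-1$ by $3$, we obtain the lower bound
$2.4/z+8z-8.7\ge2\sqrt{19.2}-8.7>0$.\qedhere
\end{itemize}
\end{proof}

\end{document}
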